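\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\widehat{\mathbb C}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\osc}[1]{[\![#1]\!]}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\title[Intersections of $K$-spectral disks]{From Okubo--Ando to Douglas--Paulsen:
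intersections of $K$-spectral disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all families of disks in the Riemann sphere, finite or infinite, whose intersection is a $K$-spectral set whenever each disk is an $M$-spectral set. The answer is the same for every $M>1$, and the same for norms and for completely bounded norms: the boundary of the intersection must satisfy a Carleson condition, and its points must be located by a bounded number of the disks. As an application, we show that Crouzeix's theorem is unstable on every strictly convex domain.
\end{abstract}

\maketitle

\section{Introduction}

The closed numerical range of a Hilbert space operator is now known to be a complete $2$-spectral set. The scalar statement, conjectured by Crouzeix (see \cite{Cr07}), is due to Jin \cite{Jin} and to Lorist and Schwenninger \cite{LS}, and the complete statement to OpenAI \cite{OAI}. For a disk it is a case of the Okubo--Ando theorem \cite{OA75}, recently reproved by Hartz and M\textsuperscript{c}Carthy \cite{HM}: the unit disk is a complete $\rho$-spectral set for every operator of class $C_\rho$, $\rho\ge1$.

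A closed half-plane contains the numerical range exactly when it is a spectral set. So Crouzeix's theorem is a statement about an infinite intersection of spectral disks of the Riemann sphere. To reach non-convex sets one removes further disks, on which the norm or the numerical radius of the resolvent is controlled \cite{CG19,GW}. By the Okubo--Ando theorem, the complement of each removed disk is then a complete $2$-spectral set. This leads to the following problem.

\medskip
\emph{For which families of disks does the $M$-spectrality of every member force the $K$-spectrality of the intersection?}
\medskip

Finite intersections have a long history. Douglas and Paulsen \cite{DP86} treated two $M$-spectral sets with disjoint boundaries, and Stampfli \cite{Sta86} and Lewis \cite{Lew90} some cases in which the boundaries meet. Badea, Beckermann and Crouzeix \cite{BBC} obtained $K\le n+n(n-1)/\sqrt3$ for $n$ disks and $M=1$, and Putinar and Tsikalas \cite{PT} the complete bound $2$ for two disks. The work closest to ours is that of Dritschel, Est\'evez and Yakubovich \cite{DEY}, who allow any $M$ and finitely many sets whose boundaries are Ahlfors regular and transversal. In their language, we are asking which sets of M\"obius maps are uniform strong test collections. All of these results give sufficient conditions.

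We solve the problem for arbitrary families and every $M>1$. Two geometric conditions appear; both are made precise in Section \ref{secdef}. The first is Carleson's condition from interpolation theory. The second concerns a game. A boundary point is hidden, and we name one disk at a time. If the point is on the circle bounding that disk, we win. Otherwise we are told where it is, up to a fixed hyperbolic distance in that disk. The \emph{depth} is the number of moves needed to be sure of winning.

\begin{theorem}\label{main}
Let $\Omega\subset\C$ be a non-empty bounded open set that equals the interior of its closure, and let $\Y$ be a non-empty closed family of disks containing $\Omega$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $M>1$ and $K<\infty$ such that $\Omega$ is $K$-spectral for every matrix with spectrum in $\Omega$ for which all $Y\in\Y$ are complete $M$-spectral sets.
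\item The set $\partial\Omega$ has finite depth, and there is an $N$ such that it is $N$-Carleson in every $Y\in\Y$.
\item There are $C$ and $\ell$ with the following property. If $M\ge1$, $T\in B(\H)$, $\sigma(T)\subset\Omega$, and every $Y\in\Y$ is $M$-spectral for $T$, then $\Omega$ is $CM^{2\ell}$-spectral for $T$. The same holds with ``complete'' in both hypothesis and conclusion.
\end{enumerate}
The constants in each statement can be bounded in terms of those in any other, and one can take $\ell=\depth\partial\Omega$.
\end{theorem}

The interior of an intersection of closed disks always equals the interior of its closure, and passing to the closure of $\Y$ does not change the hypotheses on $T$. Notice that a scalar estimate for matrices and a single $M>1$ yields complete estimates for operators and every $M$.

The inequality $M>1$ in (i) cannot be relaxed, and we do not characterize the families that work for $M=1$. In fact, the theorem shows that Crouzeix's inequality has no tolerance for error.

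\begin{corollary}\label{corconvex}
\textup{(a)} Let $\Omega$ be a bounded convex domain with uncountably many extreme points, for instance a disk. Given $\varepsilon>0$ and $K$, there is a matrix $T$ with spectrum in $\Omega$ for which $\Omega$ is not $K$-spectral, although for each half-plane $Y\supset\Omega$ there is an $S$ with $\|S\|\|S^{-1}\|\le1+\varepsilon$ such that $S^{-1}TS$ has numerical range in $\overline Y$.

\textup{(b)} Let $\Omega$ be a regular $n$-gon and $\sigma(T)\subset\Omega$. If the $n$ half-planes defining $\Omega$ are \textup(complete\textup) $M$-spectral sets for $T$, then $\Omega$ is a \textup(complete\textup) $(2M)^{C\log\log n}$-spectral set, where $C$ is absolute.
\end{corollary}

Our second application extends the theorems of Douglas--Paulsen and Okubo--Ando to domains with infinitely many holes.

\begin{corollary}\label{corholes}
Let $D_j=\{|z-c_j|<r_j\}$ be hyperbolic balls in $\D$ of hyperbolic radius at most $1$, whose hyperbolic centers $w_j$ are at mutual distance at least $3$. Let $\Omega=\D\setminus\bigcup\overline{D_j}$, and let $\Y$ consist of $\D$ and the disks $\Sph\setminus\overline{D_j}$. The conditions of Theorem \ref{main} hold if and only if $(w_j)$ is an interpolating sequence. In that case, if $\sigma(T)\subset\Omega$ and the operators $T$ and $r_j(T-c_j)^{-1}$ are all of class $C_\rho$, $\rho\ge1$, then $\Omega$ is a complete $C\rho^4$-spectral set for $T$, where $C$ depends only on $\Omega$.
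\end{corollary}

We deduce the corollaries in Section \ref{secapp} and prove the theorem in Section \ref{secmain}.

\section{Definitions}\label{secdef}

A \emph{disk} is the image of $\D$ under a M\"obius map of the sphere $\Sph$. Each disk is of the form $Y=\{q>0\}$, where
\[
q(z)=a|z|^2+2\Re(\bar bz)+c,\qquad a,c\in\mathbb R,\quad |b|^2-ac=1 .
\]
The coefficients $(a,b,c)\in\mathbb R^4$ define the topology on the set of disks. The circle $\partial Y$ has radius $1/|a|\in(0,\infty]$. We write $d_Y$ for the hyperbolic distance in $Y$, normalized by $\tanh d_\D(0,z)=|z|$, and $B(z,r)$ for closed hyperbolic balls. For $z,w\in Y\cap\C$ and $\delta=\dist(z,\partial Y)$, direct computation gives
\begin{equation}\label{eqq}
\sinh d_Y(z,w)=\frac{|z-w|}{\sqrt{q(z)q(w)}},\qquad q(z)=\delta(2+a\delta)\ge\delta .
\end{equation}
Moreover, $|\nabla q|^2=4(1+aq)$ on $\C$. By the Schwarz lemma, an analytic function $h$ from $Y$ to the unit ball of a Hilbert space satisfies
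\begin{equation}\label{eqschwarz}
\|h(z)-h(w)\|\le2\tanh d_Y(z,w).
\end{equation}

\begin{definition}
Let $U\subset\Sph$ be an open set containing $\sigma(T)$. We say that $U$ is \emph{$M$-spectral} for $T$ if the Riesz--Dunford calculus $H^\infty(U)\to B(\H)$ has norm at most $M$, and \emph{complete $M$-spectral} if it has completely bounded norm at most $M$.
\end{definition}

For a disk $Y$ this agrees with the usual notion for $\overline Y$, and it is preserved under limits of disks containing $\Omega$. By Paulsen's theorem \cite[Theorem 9.1]{Pau02}, $Y$ is complete $M$-spectral exactly when $\varphi(T)$ is similar to a contraction with condition number at most $M$, where $\varphi$ is a M\"obius map of $Y$ onto $\D$.

\begin{definition}
A set $S$ is \emph{$N$-Carleson in $Y$} if
\[
\sup_{w\in Y}\sum_{\lambda\in\Lambda}\sech^2d_Y(w,\lambda)\le N
\]
for every $\Lambda\subset S\cap Y$ that is $1$-separated with respect to $d_Y$.
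\end{definition}

By Carleson's theorem, this says that all such $\Lambda$ are interpolating sequences for $H^\infty(Y)$, with a uniform constant \cite[Chapter VII]{Gar}.

\begin{definition}\label{defdepth}
Fix $\Y$. Only the empty set has depth $0$. We say that $\depth S\le\ell+1$ if there is a $Y\in\Y$ such that every subset of $S\cap Y$ of $d_Y$-diameter at most $1/10$ has depth at most $\ell$. If no bound is obtained in this way, the depth is infinite.
\end{definition}

When we apply the definition with a given $Y$, we say that we \emph{query} $Y$, and we call the small subsets \emph{pieces}. Depth is monotone under inclusion, and
\begin{equation}\label{eqsub}
\depth(S\cup S')\le\depth S+\depth S'.
\end{equation}
To see this, make the first query for $S$ and use induction on $\depth S$. It follows from \eqref{eqsub} that the number $1/10$ has no effect on whether the depth is finite.

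From now on, $\Omega$ and $\Y$ are as in Theorem \ref{main}, and $E=\partial\Omega$. Since $\Omega$ is the interior of its closure, $E$ has no isolated points and lies in the closure of $\C\setminus\overline\Omega$. Unless otherwise stated, $C$ denotes an absolute constant, which may change from line to line.

\section{Proofs of the applications}\label{secapp}

\begin{lemma}\label{lemcurve}
Every circle or line is $C$-Carleson in every disk. The boundary of a bounded convex domain is $C$-Carleson in every half-plane.
\end{lemma}

\begin{proof}
We may take $Y$ to be the upper half-plane, so that $\sech^2d_Y(w,z)=4\Im w\Im z/|z-\bar w|^2$. The curve $\Gamma$ in question is connected and has length at most $2\pi r$ in any Euclidean disk of radius $r$. Let $\Lambda\subset\Gamma\cap Y$ be $1$-separated, with at least two points. The balls $B(\lambda,1/3)$ are disjoint, and each contains an arc of $\Gamma$ of length at least $\Im\lambda/C$. Hence
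\[
\sum_{\lambda\in\Lambda}\sech^2d_Y(w,\lambda)\le C\int_{\Gamma\cap Y}\frac{\Im w}{|z-\bar w|^2}\,|dz|\le C,
\]
as one sees by splitting the integral over dyadic annuli centered at $\bar w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corconvex}]
(a) Let $\Y$ consist of all half-planes containing $\Omega$. A half-plane is a countable union of sets of hyperbolic diameter at most $1/10$. By induction, a subset of $E$ of finite depth is therefore covered by countably many lines $\partial Y$. Each of these contains at most two extreme points, so $E$ has infinite depth. Thus (i) fails for $M=1+\varepsilon$, and Paulsen's theorem supplies the similarities.

(b) Let the vertices lie on the unit circle. If $S\subset E$ has diameter at most $r$, where $r\ge1/n$, then $S$ lies within $Cr^2$ of the line through any side that it meets. Querying the corresponding half-plane leaves pieces of Euclidean diameter at most $Cr^2$. So, if we start with a sufficiently small absolute $r$, then after $O(\log\log n)$ queries every piece has diameter at most $1/n$. Such a piece meets a bounded number of sides, and hence has bounded depth. By \eqref{eqsub}, $\depth E\le C\log\log n$. Now apply Lemma \ref{lemcurve} and Proposition \ref{propsuff} below, which is the quantitative form of (ii)$\Rightarrow$(iii).
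\end{proof}

\begin{proof}[Proof of Corollary \ref{corholes}]
The family $\Y$ is closed, because $r_j\to0$ if there are infinitely many holes. After we query $\D$, each piece lies on a single circle $\partial D_j$, so $\depth E\le2$. The set $E$ is $N$-Carleson in $\D$ for some $N$ exactly when $(w_j)$ is interpolating. For $Y=\Sph\setminus\overline{D_j}$, move $w_j$ to $0$ by an automorphism of $\D$. Then $D_j$ has radius at most $\tanh1$, while $E\cap Y\subset\{|z|\ge\tanh2\}$. So $E\cap Y$ has bounded $d_Y$-diameter, and $E$ is $C$-Carleson in $Y$. This proves the first assertion. The second follows from (iii) and the Okubo--Ando theorem.
\end{proof}

\section{Proof of main result}\label{secmain}

We first turn a winning strategy into a factorization of analytic functions. For the converse, we show that (i) forces all of $H^\infty(\Omega)$ to vary slowly along certain random walks. We then construct a walk that violates this conclusion whenever one of the two conditions in (ii) fails.

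\subsection{Sufficiency}

We combine Vitushkin's localization operator \cite[Chapter II]{Gam} with P.~Beurling's interpolating functions. The use of such functions to sum local solutions of a $\bar\partial$-problem goes back to Jones \cite{Jon83}. The proof applies without change if the members of $\Y$ are arbitrary simply connected hyperbolic domains.

\begin{proposition}\label{propsuff}
Suppose that $E$ is $N$-Carleson in every $Y\in\Y$, that $\sigma(T)\subset\Omega$, and that every $Y\in\Y$ is $M$-spectral for $T$. If $S\subset E$ is compact and $\depth S\le\ell$, then
\[
\|g(T)\|\le(C_NM^2)^\ell\,\|g\|_\infty\qquad\text{for all }g\in H^\infty(\Sph\setminus S),
\]
where $C_N$ depends only on $N$. If every $Y$ is complete $M$-spectral, the same holds for matrix-valued $g$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, and let constants in this proof depend on $N$. If $\ell=0$, then $g$ is constant. Suppose that $\depth S\le\ell+1$, and let $Y$ be as in Definition \ref{defdepth}. After a M\"obius change of variable, $\infty\notin Y$. Let $\|g\|_\infty\le1$, and put $g=0$ on $S$.

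Every $1$-separated subset of $S\cap Y$ is interpolating, so by Beurling's theorem \cite[Theorem VII.2.1]{Gar} it carries functions $h_\lambda\in H^\infty(Y)$ with $h_\lambda(\lambda)=1$ and $\sum|h_\lambda|\le C$. By \eqref{eqschwarz}, there is an $r=r(N)<1/60$ such that $|h_\lambda|\ge1/2$ on $B(\lambda,4r)$. Let $\Lambda$ be a maximal $r$-separated subset of $S\cap Y$. It is a union of at most $C$ sets that are $1$-separated. We therefore obtain functions $h_\lambda$, $\lambda\in\Lambda$, with
\[
\sum_{\lambda\in\Lambda}|h_\lambda|\le C\ \text{ on }Y,\qquad |h_\lambda|\ge\tfrac12\ \text{ on }B(\lambda,4r).
\]

The balls $B(\lambda,3r)$ have bounded overlap. Choose smooth functions $0\le\varphi_\lambda\le1$, supported in these balls, such that $\sum\varphi_\lambda=1$ near $S\cap Y$ and $\|\nabla\varphi_\lambda\|_\infty\diam B(\lambda,3r)\le C$. Define
\[
g_\lambda(z)=\frac{\varphi_\lambda(z)g(z)}{h_\lambda(z)^2}
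+\frac1\pi\int\frac{g(\zeta)\,\bar\partial\varphi_\lambda(\zeta)}{h_\lambda(\zeta)^2\,(\zeta-z)}\,dA(\zeta).
\]
Then $\|g_\lambda\|_\infty\le C$, and $\bar\partial g_\lambda=\varphi_\lambda h_\lambda^{-2}\bar\partial g$ as distributions. So $g_\lambda$ is analytic on the complement in $\Sph$ of $S\cap\supp\varphi_\lambda$, a compact set of depth at most $\ell$. By induction, $\|g_\lambda(T)\|\le C(C_NM^2)^\ell$.

The function $g_0=g-\sum h_\lambda^2g_\lambda$ is bounded by $C$ on $Y$ and satisfies $\bar\partial g_0=0$ there. By Weyl's lemma it defines an element of $H^\infty(Y)$, so $\|g_0(T)\|\le CM$. The series converges boundedly, hence locally uniformly, on $\Omega$. Therefore
\[
g(T)=g_0(T)+\sum_\lambda h_\lambda(T)g_\lambda(T)h_\lambda(T).
\]
Every finite sum $\sum\pm h_\lambda(T)$ has norm at most $CM$. Averaging over the signs gives
\[
\sum_\lambda\|h_\lambda(T)x\|^2\le C M^2\|x\|^2,\qquad
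\sum_\lambda\|h_\lambda(T)^*y\|^2\le C M^2\|y\|^2 .
\]
By the Cauchy--Schwarz inequality, $\|g(T)\|\le CM+CM^2(C_NM^2)^\ell$. This closes the induction if $C_N$ is large enough. For matrix-valued $g$, replace $h_\lambda(T)$ by $I\otimes h_\lambda(T)$ throughout.
\end{proof}

\subsection{Slow variation}

Let $z_0,\dots,z_n$ be random points of a finite subset of $\Omega$, adapted to a filtration $(\F_t)$. For a function $v$ with values in a Hilbert space, write
\[
\Delta_tv=v(z_{t+1})-v(z_t),\qquad
\osc{v}=\Big(\frac1n\sum_{t=0}^{n-1}\Ex\|\Delta_tv\|^2\Big)^{1/2}.
\]

\begin{definition}
The sequence $(z_t)$ is an \emph{$A$-walk of length $n$} if, for every $Y\in\Y$, every analytic map $h$ from $Y$ to the closed unit ball of a finite-dimensional Hilbert space, and every $s<n$,
\begin{equation}\label{eqwalk}
\Ex\Big[\sum_{t=s}^{n-1}\|\Delta_th\|^2\,\Big|\,\F_s\Big]\le A .
\end{equation}
It is \emph{restless} if $\osc f\ge1/12$ for some $f$ in the unit ball of $H^\infty(\Omega)$.
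\end{definition}

The next proposition is where $M>1$ is needed. The principle that a bound for one $M>1$ gives factorizations of essentially bounded length is Pisier's \cite{Pis99,Pis00}, and we obtain the factorization by Agler's method \cite{Ag90}. The estimate of the factors is modeled on the hybrid argument of quantum query complexity \cite{BBBV}.

\begin{proposition}\label{propslow}
Suppose that \textup{(i)} holds. For every $A$ there is an $n$, depending only on $A$, $M$ and $K$, such that no $A$-walk of length $n$ is restless.
\end{proposition}

\begin{proof}
Consider an $A$-walk with values in a finite set $\Lambda$. Let $\|f\|_\infty\le1$ and $\kappa=K+1$. Let $\mathcal C$ be the convex cone of Hermitian kernels on $\Lambda\times\Lambda$ generated by
\[
\langle g(z),g(w)\rangle-M^{-2}\langle F(z)g(z),F(w)g(w)\rangle ,
\]
where $m\in\mathbb N$, $g:\Lambda\to\C^m$, and $F$ is in the unit ball of $H^\infty(Y,M_m)$ for some $Y\in\Y$. We claim that $\kappa^2-f(z)\overline{f(w)}\in\mathcal C$.

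If not, some non-zero real linear functional $L$ is non-negative on $\mathcal C$ and non-positive at this kernel. Complexify $L$. Taking $F=0$ shows that $(g,h)\mapsto L(g(z)\overline{h(w)})$ is a non-zero semi-inner product on $\C^\Lambda$. For it, multiplication by any $F$ as above has norm at most $M$. Every function on $\Lambda$ extends to an element of $H^\infty(Y)$, so the null space is an ideal, and it does not contain $1$. Let $T$ be multiplication by $z$ on the quotient. Then $T$ is a diagonalizable matrix with spectrum in $\Lambda$, every $Y\in\Y$ is complete $M$-spectral for $T$, and $\|f(T)1\|\ge\kappa\|1\|$. This contradicts (i), and the claim follows.

Thus there are a vector function $u$ and a finite direct sum $G=\bigoplus F_i$, with each $F_i$ in the unit ball of some $H^\infty(Y_i,M_{m_i})$, such that
\[
\big(\kappa,\ M^{-1}G(z)u(z)\big)\longmapsto\big(f(z),\ u(z)\big),\qquad z\in\Lambda,
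\]
preserves inner products. Extend this map to a contraction $(U_{ij})_{i,j=1}^2$ and solve for $u$. On $\Lambda$ we get
\begin{equation}\label{eqreal}
f=\kappa U_{11}+\kappa\sum_{k\ge0}M^{-k-1}U_{12}Gv_k,\qquad v_0=U_{21},\quad v_{k+1}=U_{22}Gv_k .
\end{equation}
Note that $\|v_k\|\le1$ and that $v_0$ is constant.

Let $v$ be any vector function on $\Lambda$ with $\|v\|\le1$, and let $1\le J\le n$ be an integer. Divide $\{0,\dots,n-1\}$ into at most $2n/J$ intervals of at most $J$ elements. If $t$ lies in the interval that starts at $s$, then
\[
\|\Delta_t(Gv)\|\le\|\Delta_tv\|+2\|v(z_t)-v(z_s)\|+\|(\Delta_tG)v(z_s)\| .
\]
The square of $\|v(z_t)-v(z_s)\|$ is at most $J$ times the sum of $\|\Delta_jv\|^2$ over the interval. For the last term, condition on $\F_s$ and write $v(z_s)=\bigoplus\xi_i$. Applying \eqref{eqwalk} to each $F_i\xi_i$ shows that the expected sum of $\|(\Delta_tG)v(z_s)\|^2$ over the interval is at most $A\sum\|\xi_i\|^2\le A$. Hence
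\[
\osc{Gv}\le(1+2J)\osc v+\sqrt{2A/J}.
\]

Define $e_0(n)=0$ and
\[
e_{k+1}(n)=\min_{1\le J\le n}\Big((1+2J)e_k(n)+\sqrt{2A/J}\Big).
\]
By induction on $k$, we have $\osc{v_{k+1}}\le\osc{Gv_k}\le e_{k+1}(n)$, and $e_k(n)\to0$ as $n\to\infty$. Now \eqref{eqreal} gives
\[
\osc f\le\kappa\sum_{k\ge0}M^{-k-1}\min(2,e_{k+1}(n)).
\]
The right-hand side depends only on $A,M,K,n$, and it tends to $0$ because $M>1$.
\end{proof}

Restlessness will come from the following lemma.

\begin{lemma}\label{lempeak}
Let $P\subset E$ be finite. There are distinct points $\lambda_p\in\Omega$, $p\in P$, with $\lambda_p$ as close to $p$ as we wish, such that every walk in $\{\lambda_p\}$ satisfying $\Prob(z_{t+1}\ne z_t)\ge1/16$ for all $t$ is restless.
\end{lemma}

\begin{proof}
Choose $c_p\notin\overline\Omega$ so close to $p$ that, with $r_p=\dist(c_p,\Omega)$, the disks $\{|z-c_p|<2r_p\}$ are disjoint and lie in prescribed neighborhoods of the points $p$. Take $m$ with $2^{-m}|P|\le1/4$, and put $g_p=r_p^m(z-c_p)^{-m}$. Then $|g_p|\le1$ on $\Omega$, and $|g_p|\le2^{-m}$ outside the corresponding disk. Choose $\lambda_p\in\Omega$ with $|g_p(\lambda_p)|\ge3/4$, and rotate $g_p$ so that $g_p(\lambda_p)>0$.

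For signs $\epsilon_p$, the function $f=\sum\epsilon_pg_p$ satisfies $\|f\|_\infty\le2$ and $|f(\lambda_p)-\epsilon_p|\le1/2$. So $|\Delta_tf|\ge1$ whenever the signs at $z_t$ and $z_{t+1}$ differ. The average of $\osc f^2$ over all choices of signs is therefore at least $1/32$, and $\osc{f/2}\ge1/12$ for one of them.
\end{proof}

\subsection{Walks from large depth}

For each compact $S\subset E$ of positive diameter $r$, fix $x_S,y_S\in S$ with $|x_S-y_S|=r$. We say that $Y\in\Y$ \emph{hits} $S$ if
\begin{equation}\label{eqhit}
|a|\le1/r\quad\text{and}\quad q(x_S)\le4r .
\end{equation}
In that case $q(x_S)\ge0$ and $|\nabla q(x_S)|\le2\sqrt5$. We need three facts.
\begin{enumerate}[label=(H\arabic*)]
\item The disks of $\Y$ that hit $S$ form a compact set. Indeed, $\Y$ is closed, and their coefficients are bounded.
\item If $Y$ hits $S$, then $S$ is not a subset of $Y$ of $d_Y$-diameter at most $1/10$. Indeed, $q(y_S)\le4r+2\sqrt5r+r<10r$, so \eqref{eqq} would give $\sinh d_Y(x_S,y_S)\ge1/\sqrt{40}$.
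\item If $|a|\le1/r$ and $Y$ does not hit $S$, then $\dist(S,\partial Y)\ge r/5$. Indeed, $q(x_S)>4r$ forces $\dist(x_S,\partial Y)>6r/5$, by \eqref{eqq}.
\end{enumerate}

We use the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW87} in the following form; see \cite[Sections 10.2--10.3]{Mat}. There is an absolute integer $k$ such that, for every finitely supported probability measure $\nu$ on $\mathbb R^4$, some $k$ points of its support meet every intersection of three closed half-spaces that has measure at least $1/2$. Observe that \eqref{eqhit} defines such an intersection.

\begin{lemma}\label{lemnet}
For each $\ell$ there is an integer $\Phi(\ell)$, independent of $\Omega$ and $\Y$, with the following property. Let $S\subset E$ be compact, of positive diameter, and of depth at least $\Phi(\ell)$. Let $\mathcal S$ be the collection of compact sets $S'\subset E$ that meet $S$ and satisfy
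\[
0<\diam S'\le\tfrac1{100}\diam S,\qquad\depth S'\ge\ell .
\]
Then there is a finitely supported probability measure on $\mathcal S$ under which each $Y\in\Y$ hits $S'$ with probability at most $1/2$.
\end{lemma}

\begin{proof}
Suppose that there is no such measure, and let $\mathcal S_0\subset\mathcal S$ be finite and non-empty. There are only finitely many patterns in which a disk can hit the members of $\mathcal S_0$. The minimax theorem thus gives a finitely supported probability measure on $\Y$ under which each $S'\in\mathcal S_0$ is hit with probability at least $1/2$. By the $\varepsilon$-net theorem, $k$ disks suffice to hit all members of $\mathcal S_0$. By (H1) and the finite intersection property, applied in the $k$-th power of the one-point compactification of $\Y$, there are $Y_1,\dots,Y_k\in\Y$ such that every member of $\mathcal S$ is hit by one of them.

Write $S$ as a union of $C$ sets of diameter at most $\frac1{100}\diam S$. For each of these, query $Y_1,\dots,Y_k$ in turn. A non-empty piece $P$ that remains lies in every $Y_i$ and has $d_{Y_i}$-diameter at most $1/10$. Let $S'=\overline P$ if $P$ has more than one point. Otherwise, let $S'$ be a sufficiently small compact neighborhood of $P$ in $E$; it has positive diameter, as $E$ has no isolated points. In both cases (H2) shows that no $Y_i$ hits $S'$. Hence $S'\notin\mathcal S$, which means that $\depth P\le\depth S'<\ell$. By \eqref{eqsub}, $\depth S\le C(k+\ell)$. So any $\Phi(\ell)>C(k+\ell)$ will do.
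\end{proof}

\begin{lemma}\label{lemdepth}
There is an absolute $A$ such that, if $\depth E\ge\Phi^{\circ(n+1)}(1)$, there is a restless $A$-walk of length $n$.
\end{lemma}

\begin{proof}
Iterating Lemma \ref{lemnet} gives random sets $S_0=E,S_1,\dots,S_{n+1}$, with finitely many possible values, such that $S_{t+1}$ meets $S_t$, the diameters satisfy $0<r_{t+1}\le r_t/100$, and
\begin{equation}\label{eqhalf}
\Prob(Y\text{ hits }S_{t+1}\mid S_0,\dots,S_t)\le\tfrac12\qquad(Y\in\Y).
\end{equation}
Choose $p_t\in\{x_{S_t},y_{S_t}\}$ at distance at least $0.49\,r_t$ from $S_{t+1}$. Apply Lemma \ref{lempeak} to the set of all possible values of the $p_t$, moving each by less than one hundredth of the smallest possible diameter. Put $z_t=\lambda_{p_t}$, and let $\F_t$ be generated by $S_0,\dots,S_{t+1}$. For $j\ge t$, the set $S_j$ lies within $r_t/99$ of $S_t$. Consequently,
\begin{equation}\label{eqsep}
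\begin{aligned}
0.4\,r_t\le|z_t-z_j|&\le2r_t&&\text{for }j>t,\\
\dist(z_j,S_t)&\le r_t/10&&\text{for }j\ge t.
\end{aligned}
\end{equation}
In particular $z_{t+1}\ne z_t$, so the walk is restless.

Fix $Y$ and $s$, and let $R=1/|a|$. By \eqref{eqschwarz}, it suffices to bound the conditional expectation of $\sum_{t\ge s}b_t^2$, where $b_t=\tanh d_Y(z_t,z_{t+1})\le1$. Let $t_1$ be the first index $t\ge s$ with $r_t\le R$, and let $t_2$ be the first index $t\ge t_1$ for which $Y$ does not hit $S_t$. Either is taken to be $n+1$ if there is no such index.

Consider first $s\le t<t_1$, so that $r_t>R$. If $Y$ is bounded, then $r_t\le2R$, and there is at most one such $t$. Otherwise $Y=\{|z-\zeta|>R\}$ for some $\zeta$, and the triangle inequality through $\infty$ for the metric $\tanh d_Y$ gives
\[
b_t\le\frac R{|z_t-\zeta|}+\frac R{|z_{t+1}-\zeta|}.
\]
Each fraction is at most $1$. By \eqref{eqsep}, we have $|z_t-\zeta|\ge r_t/5$ for all but at most one $t$. As the $r_t$ decrease geometrically, $\sum_{s\le t<t_1}b_t^2\le C$.

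Next, $\max(t_1,s+1)$ is a stopping time for the sequence $(S_t)$. So \eqref{eqhalf} shows that $\Ex[t_2-t_1\mid\F_s]\le3$.

Finally, let $t\ge t_2$. By (H3) and \eqref{eqsep}, both $z_t$ and $z_{t+1}$ are at distance at least $r_{t_2}/10$ from $\partial Y$. Then \eqref{eqq} gives $b_t\le20\,r_t/r_{t_2}$, and hence $\sum_{t\ge t_2}b_t^2\le C$.
\end{proof}

\subsection{Walks from a large Carleson constant}

\begin{lemma}\label{lemcarleson}
There are an absolute $A$ and numbers $N(n)$, depending only on $n$, such that if $E$ is not $N(n)$-Carleson in some $Y\in\Y$, then there is a restless $A$-walk of length $n$.
\end{lemma}

\begin{proof}
Identify $Y$ with $\D$ by a M\"obius map, and write $d=d_Y$. Let $W$ be Brownian motion, run until it leaves $\D$. When started at $w$, it visits $B(p,r)$ with probability
\begin{equation}\label{eqbm}
\min\Big(1,\frac{\log\tanh d(w,p)}{\log\tanh r}\Big)\asymp\sech^2d(w,p),
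\end{equation}
where the implied constants depend only on $r$.

Let $\varepsilon=1/(100n)$. For a finite $1$-separated set $P\subset E\cap\D$, let $\mathcal N$ be the number of the balls $B_p=B(p,\varepsilon)$, $p\in P$, that $W$ visits, and let $U=\sup_w\Ex_w\mathcal N$. If $N(n)$ is large enough, then by \eqref{eqbm} we can choose $P$ so that $U\ge4(n+1)$. By the strong Markov property, we can start $W$ in one of the balls in such a way that $\Ex\mathcal N\ge U/2$. The same property, applied at the first visit to each ball, gives $\Ex\mathcal N^2\le2U\,\Ex\mathcal N$. The Paley--Zygmund inequality now yields
\[
\Prob(\mathcal N\ge n+1)\ge\Prob(\mathcal N\ge\tfrac12\Ex\mathcal N)\ge\frac{(\Ex\mathcal N)^2}{4\,\Ex\mathcal N^2}\ge\frac1{16}.
\]

Let $\tau_0=0$, and let $\tau_{t+1}$ be the first time after $\tau_t$ at which $W$ is in a ball $B_p$ that it has not visited before, or $\infty$ if there is no such time. Let $\F_t$ be the $\sigma$-algebra of the path up to $\tau_t$. Take $\lambda_p\in B_p$ from Lemma \ref{lempeak}. If $\tau_t<\infty$, put $w_t=W(\tau_t)$ and $z_t=\lambda_p$, where $w_t\in B_p$. Otherwise put $z_t=z_{t-1}$. The walk $z_0,\dots,z_n$ is restless. It remains to verify \eqref{eqwalk} for an arbitrary $Y'\in\Y$ and an analytic $h$ on $Y'$ with $\|h\|\le1$.

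Let $\{\gamma_i\}$ be a maximal $1$-separated subset of $\D\cap\partial Y'$, possibly empty, and let $V=\bigcup B(\gamma_i,2)$. When $\tau_t<\infty$, we call the part of the path between $\tau_t$ and $\tau_{t+1}$, endpoints included, \emph{step $t$}. A step is \emph{bad} if it meets $V$. We first show that
\begin{equation}\label{eqbad}
\Ex\big[\#\{t\ge s:\text{step $t$ is bad}\}\mid\F_s\big]\le C.
\end{equation}
We may assume that $\tau_s<\infty$. At most $C$ steps end in $B(\gamma_i,3)$, because different steps end in different balls $B_p$. Any other step that meets $B(\gamma_i,2)$ contains a passage from this ball to the complement of $B(\gamma_i,3)$. After each passage, the probability of a return to $B(\gamma_i,2)$ is at most an absolute constant less than $1$. Using \eqref{eqbm}, we see that the conditional expectation of the number of steps $t\ge s$ meeting $B(\gamma_i,2)$ is at most $C\sech^2d(w_s,\gamma_i)$. Summing over $i$ and applying Lemma \ref{lemcurve} proves \eqref{eqbad}.

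Put $a_t=\|h(z_t)\|^2$ if $\tau_t<\infty$, and $a_t=1$ otherwise. Let $\chi_t$ be the indicator of the event that step $t$ exists and is bad. We claim that
\begin{equation}\label{eqstep}
\Ex\big[\|\Delta_th\|^2\mid\F_t\big]\le\Ex\big[2(a_{t+1}-a_t)+6\chi_t\mid\F_t\big]+C\varepsilon .
\end{equation}
This is clear if $\tau_t=\infty$. It is also clear if $w_t\in V$, since then $\chi_t=1$ and $\|\Delta_th\|\le2$.

Suppose that $w_t\notin V$. The ball $B(w_t,1)$ misses $\partial Y'$ and contains $z_t\in\Omega\subset Y'$, so it lies in $Y'$. Hence $\|h(z_t)-h(w_t)\|\le C\varepsilon$ by the Schwarz lemma. The same holds for $t+1$ if step $t$ is not bad and $\tau_{t+1}<\infty$. Run $W$ from time $\tau_t$ until the step ends or $V$ is reached. During this time $W$ stays in $Y'$, so $h(W)$ is a bounded martingale. Its terminal value $X$ satisfies
\[
\Ex\big[\|X-h(w_t)\|^2\mid\F_t\big]=\Ex\big[\|X\|^2\mid\F_t\big]-\|h(w_t)\|^2 .
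\]
We also have
\begin{align*}
\|\Delta_th\|^2&\le2\|X-h(w_t)\|^2+4\chi_t+C\varepsilon,\\
\|X\|^2&\le a_{t+1}+\chi_t+C\varepsilon,\\
a_t&\le\|h(w_t)\|^2+C\varepsilon .
\end{align*}
Indeed, the first two are trivial on a bad step. They are also trivial if $\tau_{t+1}=\infty$, when $\Delta_th=0$ and $a_{t+1}=1$. In the remaining case $X=h(w_{t+1})$. Together these relations give \eqref{eqstep}.

Now sum \eqref{eqstep} over $s\le t<n$ and condition on $\F_s$. The differences $a_{t+1}-a_t$ telescope, the terms $\chi_t$ are controlled by \eqref{eqbad}, and $n\varepsilon\le1$. This proves \eqref{eqwalk} with an absolute $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). A scalar or matrix-valued bounded analytic function on $\Omega$, extended by zero outside $\overline\Omega$, is analytic on $\Sph\setminus E$. Proposition \ref{propsuff} with $S=E$ therefore gives (iii), with $\ell=\depth E$. Clearly (iii) implies (i).

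Assume (i). Let $A$ be the larger of the constants in Lemmas \ref{lemdepth} and \ref{lemcarleson}, and let $n=n(A,M,K)$ be given by Proposition \ref{propslow}. There is no restless $A$-walk of length $n$. Hence $\depth E<\Phi^{\circ(n+1)}(1)$, and $E$ is $N(n)$-Carleson in every $Y\in\Y$. This is (ii), with bounds that depend only on $M$ and $K$.
\end{proof}

\end{document}
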